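\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,mathtools,booktabs,enumitem}
\setenumerate{label=\textnormal{(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}

\begin{document}

\title{Maximal orthoplex packings in Grassmannians}
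\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct maximal orthoplex packings of subspaces of $\C^d$ for every $d$ divisible by $4$, and of $\R^d$ for every $d$
divisible by $8$. Until now this was known only under the Hadamard conjecture. We also obtain two families which the earlier
constructions do not give even under that conjecture: the complex dimensions $2\cdot 81^a$, and the real dimensions congruent to
$4$ modulo $8$ which are orders of Hadamard matrices.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Let $\F$ be $\R$ or $\C$, and let $G_{\F}(d,r)$ be the Grassmannian of $r$-dimensional subspaces of $\F^d$, where $0<r<d$. The
chordal distance between two subspaces, with orthogonal projections $P$ and $Q$, is given by $\dist(P,Q)^2=r-\Tr(PQ)$. The packing
problem asks for $N$ subspaces whose least mutual distance is as large as possible. Let $\delta$ be the real dimension of the space
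of traceless Hermitian matrices, so that $\delta=d^2-1$ if $\F=\C$ and $\delta=(d-1)(d+2)/2$ if $\F=\R$. The \emph{orthoplex bound}
of Conway, Hardin and Sloane \cite{CHS} says that for $N>\delta+1$ the square of the least distance is at most $r(d-r)/d$, and that
equality requires $N\le 2\delta$. A packing of $2\delta$ subspaces which attains the bound is called a \emph{maximal orthoplex
packing}, or a maximal orthoplectic fusion frame. Such a packing amounts to an orthogonal basis of the Hermitian matrices that
consists of the identity and other Hermitian unitary matrices. The same question for diagonal matrices is Hadamard's problem. In
quantum state tomography these bases appear as complete sets of mutually unbiased measurements with two outcomes (see \cite{IR} and
\cite{IBR}).

It is natural to ask in which dimensions maximal orthoplex packings exist. Shor and Sloane \cite{SS} found them in $\R^d$ when $d$
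is a power of $2$ (see also \cite{CHRSS}), and Bodmann and Haas \cite{BH} obtained them in $\C^d$, for the same $d$, from mutually
unbiased bases. The closest work to ours is \cite{KN}, where Koc\'ak and Niepel use a Hadamard matrix of order $4l$ and a
$1$-factorization of a complete graph to build such packings in $G_{\C}(4l,2l)$ and in $G_{\R}(8l,4l)$. So their existence for all
$l$ was known to follow from the Hadamard conjecture. As far as we know, no example had been found in a complex dimension $d>2$
congruent to $2$ modulo $4$, or in a real dimension $d>4$ congruent to $4$ modulo $8$.

In this paper we remove the dependence on the Hadamard conjecture: maximal orthoplex packings exist in $G_{\C}(4l,2l)$ and in
$G_{\R}(8l,4l)$ for every $l$ (Theorems~\ref{main} and~\ref{real}). As in \cite{KN}, we treat the off-diagonal matrices with the
help of perfect matchings. The difficulty lies in the diagonal matrices. Instead of looking for a basis of $\pm1$ vectors, we split
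them into orthogonal planes, each of which changes sign under one of the matchings, and we merge each plane with the off-diagonal
matrices supported on its matching. The planes come from an odd function on a cyclic group that is unimodular away from zero,
together with its Fourier transform. The existence of this function is the only deep result that we need.

In Theorem~\ref{twice odd} we show that the same construction, applied along the three Pauli matrices, gives maximal orthoplex
packings in $\C^d$ for $d=2\cdot 81^a$. Thus the obstruction modulo $4$ to the existence of Hadamard matrices has no counterpart for
full matrix algebras. In Theorem~\ref{real Hadamard} we prove that a Hadamard matrix of order $d\ge 4$ gives a maximal orthoplex
packing in $\R^d$, which covers $d=12,20,28$. We do not determine all the possible dimensions. The cases which remain open are listed
in Remark~\ref{open}.

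The paper is organized as follows: in section~1 we restate the problem in terms of matrices and obtain the odd function mentioned
above. In section~2 we study matchings, and in section~3 we construct the planes and prove the basic result of the paper. In
section~4 we deal with the dimensions divisible by $4$, first over $\C$ and then over $\R$, and in section~5 with the dimensions
$2\cdot 81^a$. Section~6 contains the consequences for the packing problem and some low dimensional cases.

\section{Preliminaries}
We will use the following notations.

\begin{itemize}

\item[-] $H_d(\F)$ is the real vector space of Hermitian $d\times d$ matrices over $\F$, with the inner product $\Tr(AB)$, and
$H^0_d(\F)$ is the subspace of traceless matrices. We omit $\F$ when $\F=\C$. The identity matrix is denoted by $I$.

\smallskip

\item[-] Sums of subspaces written with $\oplus$ are orthogonal.

\smallskip

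\item[-] For a set $\mathcal{S}$ of complex matrices, $[\mathcal{S}]$ is the real space of all the matrices $M+M^*$, with $M$ in
the complex span of $\mathcal{S}$.

\smallskip

\item[-] $\T$ is the unit circle and $\mu_k\subseteq\T$ is the group of $k$-th roots of unity. For a finite set $B$, we endow $\C^B$
with the product $\langle v,w\rangle\coloneqq\sum_b v_b\ov{w_b}$, and we multiply and conjugate its elements coordinatewise.

\smallskip

\item[-] $\sigma_1\coloneqq\begin{psmallmatrix}0&1\\1&0\end{psmallmatrix}$,
$\sigma_2\coloneqq\begin{psmallmatrix}0&-i\\i&0\end{psmallmatrix}$ and
$\sigma_3\coloneqq\begin{psmallmatrix}1&0\\0&-1\end{psmallmatrix}$ are the Pauli matrices.

\end{itemize}

\subsection{Reflective subspaces}

\begin{definition} A \emph{symmetry} is a matrix $R\in H_d(\F)$ such that $R^2=I$. A real subspace of $H_d(\F)$ is \emph{reflective}
if it has an orthogonal basis consisting of symmetries.
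\end{definition}

\begin{remark}\label{closure} Orthogonal sums of reflective subspaces are reflective. If $V\subseteq H_d$ and $W\subseteq H_{d'}$ are
reflective, then so is $V\ot_{\R}W\subseteq H_{dd'}$.
\end{remark}

The following reformulation is well known.

\begin{proposition}\label{reformulation} There is a maximal orthoplex packing in $G_{\F}(d,r)$ if and only if $d=2r$ and $H^0_d(\F)$
is reflective.
\end{proposition}

\begin{proof} For a projection $P$ of rank $r$, set $A_P\coloneqq P-\frac{r}{d}I\in H^0_d(\F)$. Then
$$
\Tr(A_PA_Q)=\frac{r(d-r)}{d}-\dist(P,Q)^2.
$$
Hence a maximal orthoplex packing gives $2\delta$ vectors of the same length in $\R^{\delta}$, with pairwise non-positive inner
products. By \cite{R}, such vectors are the elements of an orthogonal basis and their negatives. Comparing the positive eigenvalues
in an equality $A_Q=-A_P$, we obtain $d=2r$, and then each $2A_P$ is a symmetry. Conversely, if $R_1,\dots,R_{\delta}$ are orthogonal
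traceless symmetries, then the projections $(I\pm R_j)/2$ form a maximal orthoplex packing.
\end{proof}

\subsection{Unimodular vectors}
Biran, Entov and Polterovich \cite{BEP} and Cho \cite{Cho} proved that the Clifford torus in complex projective space meets each of
its images under a Hamiltonian diffeomorphism. We use the following consequence, which can be found in \cite{IW}.

\begin{theorem}\label{Clifford} For every unitary matrix $U\in M_h(\C)$ there exists $v\in\T^h$ such that $Uv\in\T^h$.
\end{theorem}

The idea of applying this intersection property to the Fourier transform on odd functions is due to Benoist \cite{B}.

\begin{corollary}\label{odd function} For each odd $n\ge1$ there exists a function $o\colon\Z_n\to\C$ such that
\begin{enumerate}

\item $o(-j)=-o(j)$ for all $j$,

\smallskip

\item $|o(j)|=1$ for all $j\ne0$,

\smallskip

\item $\sum_j o(j-s)\,\ov{o(j-s')}=-1$ for all $s\ne s'$.

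\end{enumerate}
\end{corollary}

\begin{proof} For $n=1$ take $o\coloneqq0$. Assume that $n>1$. The Fourier transform
$\hat{o}(k)\coloneqq n^{-1/2}\sum_j o(j)e^{2\pi ijk/n}$ is unitary and preserves the space of odd functions. In the coordinates
$o(1),\dots,o\bigl(\frac{n-1}{2}\bigr)$ of this space it is given by a unitary matrix. So, by Theorem~\ref{Clifford}, there is an
odd function $o$ such that $o$ and $\hat{o}$ have modulus $1$ away from $0$. By Parseval's identity, the sum in item~(3) equals
$\sum_{k\ne0}e^{2\pi ik(s-s')/n}=-1$.
\end{proof}

\section{Matchings}

\begin{definition} A \emph{matching} in $M_d(\C)$ is a family $T=(T_b)_{b\in B}$ of partial isometries, all of the same rank, such
that
$$
\sum_{b\in B}(T_bT_b^*+T_b^*T_b)=I.
$$
\end{definition}

Throughout this section $T$ denotes a matching. The projections $T_bT_b^*$ and $T_b^*T_b$ are pairwise orthogonal, because their sum
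is $I$. For $w\in\C^B$ and $t\in\R^B$, we set
$$
R(w,t)\coloneqq\sum_{b\in B}\bigl(w_bT_b+\ov{w_b}\,T_b^*+t_b(T_bT_b^*-T_b^*T_b)\bigr).
$$
In a suitable orthonormal basis, the $b$-th summand is a direct sum of $d/(2|B|)$ copies of
$\begin{psmallmatrix}t_b&w_b\\ \ov{w_b}&-t_b\end{psmallmatrix}$. Therefore
\begin{align}
&R(w,t)\text{ is a symmetry if and only if }|w_b|^2+t_b^2=1\text{ for all $b$,}\label{square}\\
&\Tr\bigl(R(w,t)R(w',t')\bigr)=\frac{d}{|B|}\bigl(\re\langle w,w'\rangle+\langle t,t'\rangle\bigr).\label{trace}
\end{align}

\begin{proposition}\label{matching} The space $[T]=\{R(w,0):w\in\C^B\}$ is reflective.
\end{proposition}

\begin{proof} By~\eqref{square} and~\eqref{trace}, when $w$ runs over the rows of the Fourier matrix of order $|B|$, the matrices
$R(w,0)$ and $R(iw,0)$ form an orthogonal basis of symmetries.
\end{proof}

\begin{definition} We say that $f\in\T^B$ is \emph{polygonal} if $B$ has a partition into classes of the same cardinality $k\ge2$,
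such that $f^2$ maps each class bijectively onto a coset of $\mu_k$ in $\T$.
\end{definition}

The next lemma is a case of Di\c{t}\u{a}'s construction of complex Hadamard matrices \cite{D}.

\begin{lemma}\label{completion} If $f$ is polygonal, then $f$ and $\ov{f}$ are two different elements of an orthogonal basis of
$\C^B$ contained in $\T^B$.
\end{lemma}

\begin{proof} Let $h$ be the number of classes, and let $c(b)\in\Z_h$ be the index of the class of $b$. For $l\in\Z_h$ and
$0\le j<k$, define $v^{l,j}\in\T^B$ by
$$
v^{l,j}_b\coloneqq e^{2\pi i\,l\,c(b)/h}f_b^{2j-1}.
$$
If $j\ne j'$, then the sum of $f^{2(j-j')}$ over each class vanishes, and so $\langle v^{l,j},v^{l',j'}\rangle=0$. If $j=j'$ and
$l\ne l'$, then this product is $k\sum_{c\in\Z_h}e^{2\pi i(l-l')c/h}=0$. Finally, $v^{0,0}=\ov{f}$ and $v^{0,1}=f$.
\end{proof}

\begin{proposition}\label{absorption} If $f\in\T^B$ is polygonal, then the space
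$$
[T]\oplus\{R(0,\re(zf)):z\in\C\}
$$
is reflective.
\end{proposition}

\begin{proof} Write $f=p+iq$, with $p,q\in\R^B$. Since $\sum_bf_b^2=0$, the vectors $p$ and $q$ are orthogonal and have the same
length. By~\eqref{trace}, the same is true of the six matrices
$$
R(p,0),\quad R(iq,0),\quad R(ip,0),\quad R(0,q),\quad R(0,p),\quad R(q,0).
$$
Hence
$$
R(p,0)\pm R(iq,0),\qquad R(ip,0)\pm R(0,q)\qquad\text{and}\qquad R(0,p)\pm R(q,0)
$$
form an orthogonal basis of their span, which is $\{R(w,t):w\in\C f+\C\ov{f},\ t\in\R p+\R q\}$. These six matrices are symmetries
by~\eqref{square}, because $p_b^2+q_b^2=1$. We complete the basis with $R(v,0)$ and $R(iv,0)$, where $v$ runs over the elements other
than $f$ and $\ov{f}$ of the basis given by Lemma~\ref{completion}.
\end{proof}

\section{Orthogonal planes of diagonal matrices}
Throughout this section $\Omega$ is a non-empty finite set of even cardinality $n+1$, which we identify with $\Z_n\cup\{\infty\}$,
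and $o$ is as in Corollary~\ref{odd function}. We let $\C^{\Omega}_0$ denote the space of functions on $\Omega$ with sum zero,
considered as a real space with the inner product $\re\langle\,\cdot\,,\cdot\,\rangle$.

\begin{notation}\label{factorization} For $s\in\Z_n$, we let $\iota_s$ denote the involution of $\Omega$ that exchanges $\infty$ with
$s$, and $s+j$ with $s-j$ for all $j\ne0$. Since $n$ is odd, $\iota_s$ has no fixed points, and each pair of different elements of
$\Omega$ is exchanged by exactly one $\iota_s$. This is the usual $1$-factorization of the complete graph on $\Omega$.
\end{notation}

For $s\in\Z_n$ and $z\in\C$, we define $\varphi_{s,z}\colon\Omega\to\C$ by
$$
\varphi_{s,z}(x)\coloneqq\begin{cases}\phantom{-}z&\text{if $x=\infty$,}\\ -z&\text{if $x=s$,}\\
\phantom{-}\ov{z}\,o(x-s)&\text{otherwise,}\end{cases}
$$
and we set $\Pi_s\coloneqq\{\varphi_{s,z}:z\in\C\}$, which is a real plane. This definition is modelled on Paley's skew Hadamard
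matrices \cite{P}. The conjugation in the last line is what allows $o$ to take complex values.

\begin{lemma}\label{planes} We have $\varphi\circ\iota_s=-\varphi$ for all $\varphi\in\Pi_s$, and
$\C^{\Omega}_0=\bigoplus_{s\in\Z_n}\Pi_s$.
\end{lemma}

\begin{proof} The first assertion holds because $o$ is odd, and it implies that $\Pi_s\subseteq\C^{\Omega}_0$. Let $s\ne s'$. By
Corollary~\ref{odd function}(3) and the fact that $o(0)=0$,
$$
\langle\varphi_{s,z},\varphi_{s',z'}\rangle=z\ov{z'}-\ov{z}z'-zz'\,\ov{o(s-s')}-\ov{zz'}\,o(s'-s).
$$
The real parts of the first two terms cancel. The real part of the sum of the last two is
$$
-\re\bigl(\ov{zz'}\,(o(s-s')+o(s'-s))\bigr)=0.
$$
So the $n$ planes are orthogonal, and they fill $\C^{\Omega}_0$, which has real dimension $2n$.
\end{proof}

\begin{theorem}\label{basic} Let $k\ge2$, and let $g\colon\Z_k\to\T$ be such that $g^2$ is a bijection onto $\mu_k$. Assume that we
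are given:
\begin{enumerate}

\item orthogonal projections $Q_{x,y}\in M_d(\C)$, for $x\in\Omega$ and $y\in\Z_k$, all of the same rank and with sum $I$,

\smallskip

\item for each $y\in\Z_k$ and each unordered pair $\{x,x'\}$ of different elements of $\Omega$, a partial isometry whose initial
and final projections are $Q_{x,y}$ and $Q_{x',y}$, in either order.

\end{enumerate}
Let $\mathcal{T}$ be the set of these partial isometries and, for $\varphi\in\C^{\Omega}$, let
$$
\Delta(\varphi)\coloneqq\sum_{x,y}\re\bigl(\varphi(x)g(y)\bigr)Q_{x,y}.
$$
Then $[\mathcal{T}]\oplus\Delta(\C^{\Omega}_0)$ is reflective.
\end{theorem}

\begin{proof} Since $\sum_yg(y)^2=0$, we have
$$
\sum_y\re(zg(y))\re(z'g(y))=\frac{k}{2}\re(z\ov{z'})\qquad\text{for all $z,z'\in\C$.}
$$
Hence $\Delta$ preserves inner products up to a positive factor, and Lemma~\ref{planes} gives
$\Delta(\C^{\Omega}_0)=\bigoplus_s\Delta(\Pi_s)$.

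For each $s$, choose a set $\Omega_s\subseteq\Omega$ that contains $\infty$ and has exactly one element in each orbit of $\iota_s$.
For $(x,y)\in\Omega_s\times\Z_k$, let $T^s_{x,y}$ be the given partial isometry associated with $y$ and $\{x,\iota_s(x)\}$, or its
adjoint, chosen so that its final projection is $Q_{x,y}$. Then $T^s\coloneqq(T^s_{x,y})$ is a matching, and
$[\mathcal{T}]=\bigoplus_s[T^s]$ by Notation~\ref{factorization}. This space is orthogonal to all the $Q_{x,y}$. So it suffices to
prove that each $[T^s]\oplus\Delta(\Pi_s)$ is reflective.

Define $f\in\T^{\Omega_s\times\Z_k}$ by
$$
f_{\infty,y}\coloneqq g(y)\qquad\text{and}\qquad f_{x,y}\coloneqq\ov{o(x-s)g(y)}\quad\text{for $x\ne\infty$.}
$$
The entries of $f$ have modulus $1$ because $s\notin\Omega_s$, and $f$ is polygonal, with classes $\{x\}\times\Z_k$. Since
$\varphi_{s,z}\circ\iota_s=-\varphi_{s,z}$,
$$
\Delta(\varphi_{s,z})=\sum_{x\in\Omega_s}\sum_y\re(zf_{x,y})\bigl(Q_{x,y}-Q_{\iota_s(x),y}\bigr),
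$$
which is the matrix $R(0,\re(zf))$ associated with $T^s$. Now the result follows from Proposition~\ref{absorption}.
\end{proof}

\begin{remark} The partial isometries in Theorem~\ref{basic} need not be the matrix units of a subalgebra. We will use this freedom
in section~\ref{section twice odd}.
\end{remark}

\section{Dimensions divisible by four}

\subsection{The complex case}

\begin{theorem}\label{main} If $4$ divides $d$, then $H^0_d(\C)$ is reflective. Consequently, there is a maximal orthoplex packing
in $G_{\C}(4l,2l)$ for every $l\ge1$.
\end{theorem}

\begin{proof} Let $e\coloneqq d/2$, which is even, and write the matrices as $2\times2$ arrays of blocks of order $e$. We apply
Theorem~\ref{basic} with $|\Omega|=e$, $k=2$, $g(0)\coloneqq1$ and $g(1)\coloneqq i$. We take as $Q_{x,y}$ the diagonal matrix units
of the $y$-th diagonal block, and as $\mathcal{T}$ the matrix units above the diagonal in these two blocks. The diagonals of the two
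blocks of $\Delta(\varphi)$ are $\re\varphi$ and $-\im\varphi$. Therefore the space of the matrices
$$
\begin{pmatrix}A&0\\0&A'\end{pmatrix},\qquad\text{with $A,A'\in H^0_e$,}
$$
is reflective. Its orthogonal complement in $H^0_d$ is the sum of the line generated by the symmetry
$\begin{psmallmatrix}I&0\\0&-I\end{psmallmatrix}$ and the space of the matrices
$\begin{psmallmatrix}0&M\\M^*&0\end{psmallmatrix}$, with $M\in M_e(\C)$. For each $c\in\Z_e$, the matrix units in the positions
$(j,j+c)$ of the upper right block form a matching $T^c$, and the last space is $\bigoplus_c[T^c]$. So it is reflective by
Proposition~\ref{matching}. The second assertion follows from Proposition~\ref{reformulation}.
\end{proof}

\subsection{The real case}

\begin{proposition}\label{realification} If $m$ is even and $H^0_m(\C)$ is reflective, then so is $H^0_{2m}(\R)$.
\end{proposition}

\begin{proof} Identify $\R^{2m}$ with $\C^m$. Each self-adjoint real operator is the sum of a Hermitian matrix and an operator
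$L_B\colon v\mapsto B\ov{v}$, where $B\in M_m(\C)$ is symmetric. The real trace of a complex linear operator is twice the real part
of its complex trace, and an antilinear operator has real trace zero. Hence
$$
H^0_{2m}(\R)=H^0_m(\C)\oplus\{L_B:B=B^{\mathrm{T}}\},
$$
and the first summand is reflective. Since $L_BL_{B'}=BB'^*$, it suffices to find a basis of the complex symmetric matrices, over
$\R$, that consists of unitary matrices and is orthogonal with respect to $\re\Tr(BB'^*)$.

The complex symmetric matrices are the orthogonal sum of the diagonal matrices and the $m-1$ spaces of symmetric matrices supported
on the factors of a $1$-factorization of the complete graph on $m$ vertices. Each summand is a copy of $\C^m$ or $\C^{m/2}$, in which
the vectors with unimodular entries are unitary matrices. In each of them we take the rows of the Fourier matrix and their multiples
by $i$.
\end{proof}

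\begin{theorem}\label{real} There is a maximal orthoplex packing in $G_{\R}(8l,4l)$ for every $l\ge1$.
\end{theorem}

\begin{proof} This follows from Theorem~\ref{main} and Propositions~\ref{realification} and~\ref{reformulation}.
\end{proof}

\begin{proposition}\label{zero diagonal} If $4$ divides $d$, then the space of real symmetric $d\times d$ matrices with zero diagonal
is reflective.
\end{proposition}

\begin{proof} Let $A,B\in H_4(\R)$ be anticommuting symmetries and let $h\coloneqq d/4$. For $w\in\C^h$, let $S(w)$ be the block
diagonal matrix with blocks $(\re w_b)A+(\im w_b)B$. Then $S(w)$ is a symmetry when $w\in\T^h$, and
$\Tr(S(w)S(w'))=4\re\langle w,w'\rangle$. As in Proposition~\ref{matching}, it follows that $\{S(w):w\in\C^h\}$ is reflective.

Now group the $d$ coordinates in pairs, and choose a $1$-factorization of the complete graph whose vertices are these $d/2$ pairs.
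Each factor splits $\R^d$ into $h$ blocks $\R^2\ot\R^2$, where the first tensor factor selects one of the two pairs of the block. Set
$J\coloneqq\sigma_1\sigma_3$. In a block, the symmetric matrices supported on the entries that join the two pairs have the orthogonal
basis
$$
(\sigma_1\ot I,\ J\ot J),\qquad(\sigma_1\ot\sigma_1,\ \sigma_1\ot\sigma_3).
$$
We use this basis for all the factors except one. For the remaining factor we also include the off-diagonal entries inside each pair,
and we use the orthogonal basis
$$
(\sigma_1\ot I,\ \sigma_3\ot\sigma_1),\qquad(I\ot\sigma_1,\ J\ot J),\qquad(\sigma_1\ot\sigma_1,\ \sigma_1\ot\sigma_3)
$$
of the matrices in $H_4(\R)$ with zero diagonal. Each off-diagonal entry has now been assigned to exactly one factor. Each
parenthesis above contains two anticommuting symmetries, and so our space is an orthogonal sum of spaces of the type considered in the
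first paragraph.
\end{proof}

\begin{theorem}\label{real Hadamard} If there is a Hadamard matrix of order $d\ge4$, then there is a maximal orthoplex packing in
$G_{\R}(d,d/2)$.
\end{theorem}

\begin{proof} The order $d$ is divisible by $4$, and we can assume that the first row of the matrix is $(1,\dots,1)$. The other rows
give an orthogonal basis of symmetries of the traceless diagonal matrices. Now apply Propositions~\ref{zero diagonal}
and~\ref{reformulation}.
\end{proof}

\section{Dimensions congruent to two modulo four}\label{section twice odd}
In this section we prove that $H_2\ot H^0_{81}$ is reflective. There is no Hadamard matrix of order $162$, and
Theorem~\ref{main} does not apply. We will cover the space $I\ot H^0_{81}$ by using Theorem~\ref{basic} with $k=3$, in the eigenbases
of different Pauli matrices.

\subsection{The building blocks}
Let $G\coloneqq\F_3^4$, with the usual dot product, and let $\omega\coloneqq e^{2\pi i/3}$. For $\xi,x\in G$, we define operators on
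$\C^G$ by
$$
D_{\xi}e_u\coloneqq\omega^{\xi\cdot u}e_u\qquad\text{and}\qquad S_xe_u\coloneqq e_{u+x}.
$$
The unitary matrices $D_{\xi}S_x$ commute up to scalars and form a basis of $M_{81}(\C)$ that is orthogonal with respect to
$\Tr(AB^*)$. The adjoint of $D_{\xi}S_x$ is a multiple of $D_{-\xi}S_{-x}$.

\begin{notation} For $a\in\{1,2,3\}$, we let $E^a_{\epsilon\epsilon'}$, with $\epsilon,\epsilon'\in\{+,-\}$, denote the matrix units
of an orthonormal eigenbasis of $\sigma_a$, so that $\sigma_a=E^a_{++}-E^a_{--}$, and we set $N_a\coloneqq E^a_{+-}$. The complex span
of $N_a$ and $N_a^*$ is that of the other two Pauli matrices. For $\mathcal{A}\subseteq M_2\coloneqq M_2(\C)$, $C\subseteq G$ and
$x\in G$, we set
$$
V(\mathcal{A},C,x)\coloneqq[\{A\ot D_{\xi}S_x:A\in\mathcal{A},\ \xi\in C\}].
$$
We omit the braces of sets with one element.
\end{notation}

We have
\begin{equation}\label{fibres}
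H_2\ot H^0_{81}=\bigoplus_{\pm\xi\ne0}V(M_2,\xi,0)\oplus\bigoplus_{\pm x\ne0}V(M_2,G,x),
\end{equation}
where both sums run over the $40$ pairs of opposite non-zero elements of $G$. For $x\ne0$, the space $V(M_2,G,x)$ is the orthogonal
sum of the spaces $V(M_2,\xi,x)$, with $\xi\in G$. For $\xi\ne0$, the space $V(M_2,\xi,0)$ is the orthogonal sum of the four planes
$V(A,\xi,0)=V(A,-\xi,0)$, with $A\in\{I,\sigma_1,\sigma_2,\sigma_3\}$.

\begin{lemma}\label{lines} Let $a\in\{1,2,3\}$. The following spaces are reflective:
\begin{enumerate}

\item $V(N_a,C,x)$, for all $C\subseteq G$ and $x\in G$,

\smallskip

\item $V(\{\sigma_b,\sigma_c\},\xi,0)$, for $\xi\ne0$ and $\{a,b,c\}=\{1,2,3\}$,

\smallskip

\item $V(M_2,C,x)$ and the orthogonal complement of $V(N_a,C,x)$ in it, whenever $C$ is a union of cosets of a line $\F_3\theta$ with
$\theta\cdot x\ne0$.

\end{enumerate}
\end{lemma}

\begin{proof} Each matrix $N_a\ot D_{\xi}S_x$ is a matching with one element. Since $N_a^2=0$, the planes $V(N_a,\xi,x)$, with
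$\xi\in G$, are pairwise orthogonal. So item~(1) follows from Proposition~\ref{matching}. The space in item~(2) is
$V(N_a,\{\xi,-\xi\},0)$.

By item~(1), in order to prove item~(3) it suffices to consider the orthogonal complement. We can assume that $C=\xi+\F_3\theta$ and
$\theta\cdot x=1$. For $j\in\F_3$, let $P_j$ be the projection onto the span of the vectors $e_u$ with $\theta\cdot u=j$, and let
$W_j\coloneqq D_{\xi}S_xP_j$. This is a partial isometry with initial projection $P_j$ and final projection $P_{j+1}$. The three
matrices $W_j$ have the same span as the matrices $D_{\xi'}S_x$, with $\xi'\in C$. Hence the orthogonal complement is
$$
\bigoplus_{j\in\F_3}\bigl[\{E^a_{-+}\ot W_j,\ E^a_{++}\ot W_{j+1},\ E^a_{--}\ot W_{j+2}\}\bigr].
$$
The initial and final projections of the three partial isometries in the $j$-th summand are the matrices
$E^a_{\epsilon\epsilon}\ot P_l$ with indices $(\epsilon,l)$ equal to
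$$
(+,j),\ (-,j+1);\qquad(+,j+1),\ (+,j+2);\qquad(-,j+2),\ (-,j).
$$
So they form a matching, and Proposition~\ref{matching} applies.
\end{proof}

\begin{lemma}\label{blocks} Let $a\in\{1,2,3\}$. Let $\kappa,\tau$ be a basis of a plane $L\subseteq G$, let $\eta\in G$, and let
$x,x'\in G\setminus\{0\}$ be such that $\kappa\cdot x=0$, $\tau\cdot x\ne0$ and $x'\in L^{\perp}$. Then the following spaces are
reflective:
\begin{enumerate}

\item $V(\sigma_a,\kappa,0)\oplus V(N_a,\eta+\F_3\kappa,x')$,

\smallskip

\item $V(\sigma_a,\kappa,0)\oplus V(\{I,\sigma_a\},\{\kappa+\tau,\kappa-\tau\},0)\oplus V(M_2,L,x)\oplus V(N_a,\eta+L,x')$.

\end{enumerate}
\end{lemma}

\begin{proof} In both cases we apply Theorem~\ref{basic} with $k=3$ and $g(y)\coloneqq\omega^y$.

\smallskip

\noindent (1)\enspace Let $P_y$ be the projection onto the span of the vectors $e_u$ with $\kappa\cdot u=y$. It commutes with
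$D_{\eta}S_{x'}$. We take $\Omega\coloneqq\{+,-\}$, the projections $Q_{\epsilon,y}\coloneqq E^a_{\epsilon\epsilon}\ot P_y$, and the
partial isometries $N_a\ot D_{\eta}S_{x'}P_y$. Since the matrices $P_y$ span the same space as the powers of $D_{\kappa}$, we have
$[\mathcal{T}]=V(N_a,\eta+\F_3\kappa,x')$. Moreover, $\Delta(\C^{\Omega}_0)=V(\sigma_a,\kappa,0)$, because
$\sum_y\omega^yP_y=D_{\kappa}$.

\smallskip

\noindent (2)\enspace Let $P_{j,y}$ be the projection onto the span of the vectors $e_u$ with $\tau\cdot u=j$ and $\kappa\cdot u=y$.
These nine projections have the same rank, and they span the same space as the matrices $D_{\xi}$, with $\xi\in L$. We take
$\Omega\coloneqq\{+,-\}\times\F_3$ and $Q_{(\epsilon,j),y}\coloneqq E^a_{\epsilon\epsilon}\ot P_{j,y}$. For each $y$, we use the
fifteen partial isometries
$$
E^a_{\epsilon\epsilon'}\ot S_xP_{j,y}\qquad\text{and}\qquad N_a\ot D_{\eta}S_{x'}P_{j,y}.
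$$
Those of the first type join $(\epsilon',j)$ with $(\epsilon,j+\tau\cdot x)$, and those of the second type join $(-,j)$ with $(+,j)$.
So each pair of elements of $\Omega$ occurs exactly once, and
$$
[\mathcal{T}]=V(M_2,L,x)\oplus V(N_a,\eta+L,x').
$$
The complex space $\C^{\Omega}_0$ has a basis formed by the functions $\omega^{cj}$, with $c=\pm1$, and $\epsilon\,\omega^{cj}$, with
$c\in\F_3$. The map $\Delta$ sends the complex multiples of these functions onto $V(I,\kappa+c\tau,0)$ and
$V(\sigma_a,\kappa+c\tau,0)$, respectively. Thus $\Delta(\C^{\Omega}_0)$ is the sum of the first two summands in the statement.
\end{proof}

\subsection{Assembling the blocks}

\begin{proposition}\label{one plane} Let $\kappa,\tau$ be a basis of a plane $L\subseteq G$. Let
$x_0\in L^{\perp}\setminus\{0\}$ and $x_1,x_2\in G\setminus L^{\perp}$ be such that $\kappa\cdot x_1=0$ and
$(\kappa+\tau)\cdot x_2=0$. Then
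$$
V(M_2,L\setminus\{0\},0)\oplus V(M_2,G,x_0)\oplus V(M_2,G,x_1)\oplus V(M_2,G,x_2)
$$
is reflective.
\end{proposition}

\begin{proof} Set $\kappa'\coloneqq\kappa+\tau$ and $\tau'\coloneqq\kappa-\tau$. These vectors form another basis of $L$, and
$\kappa'+\tau'=-\kappa$ and $\kappa'-\tau'=-\tau$. The hypotheses imply that $\tau\cdot x_1\ne0$ and $\tau'\cdot x_2\ne0$, and that
the pairs $\pm x_0$, $\pm x_1$ and $\pm x_2$ are different.

Choose $\theta\in G$ with $\theta\cdot x_0\ne0$. Then $\theta\notin L$, and so $L+\F_3\theta$ has three cosets $C_1$, $C_2$ and $C_3$
in $G$. Choose $\eta_a\in C_a$ for each $a$. We use Lemma~\ref{blocks} four times, always with $x'=x_0$:
\begin{itemize}

\item[-] $U_1$ is the space in item~(2), for $a=3$, the basis $\kappa,\tau$, and $x=x_1$, $\eta=\eta_3$,

\smallskip

\item[-] $U_2$ is the space in item~(2), for $a=1$, the basis $\kappa',\tau'$, and $x=x_2$, $\eta=\eta_1$,

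\smallskip

\item[-] $U_3$ is the space in item~(1), for $a=2$, the basis $\kappa,\tau$, and $\eta=\eta_2$,

\smallskip

\item[-] $U_4$ is the space in item~(1), for $a=2$, the basis $\kappa',\tau'$, and $\eta=\eta_2+\theta$.

\end{itemize}
Each $U_j$ is the sum of its intersections with the four summands in the statement. We check, in each of these summands, that the
intersections are pairwise orthogonal and that their orthogonal complement is reflective.

The non-zero elements of $L$ are $\pm\kappa$, $\pm\tau$, $\pm\kappa'$ and $\pm\tau'$. The following table shows for which
$A\in\{I,\sigma_1,\sigma_2,\sigma_3\}$ the plane $V(A,\xi,0)$ is a summand of $U_j$.
$$
\begin{array}{ccccc}
\toprule
 & \xi=\kappa & \xi=\tau & \xi=\kappa' & \xi=\tau'\\
\midrule
U_1 & \sigma_3 & & I,\sigma_3 & I,\sigma_3\\
U_2 & I,\sigma_1 & I,\sigma_1 & \sigma_1 & \\
U_3 & \sigma_2 & & & \\
U_4 & & & \sigma_2 & \\
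\bottomrule
\end{array}
$$
No plane is used twice. The complement in $V(M_2,L\setminus\{0\},0)$ is
$$
V(\{\sigma_2,\sigma_3\},\tau,0)\oplus V(\{\sigma_1,\sigma_2\},\tau',0),
$$
which is reflective by Lemma~\ref{lines}(2).

In $V(M_2,G,x_1)$ only $V(M_2,L,x_1)$ is used. The complement is $V(M_2,G\setminus L,x_1)$, which is reflective by
Lemma~\ref{lines}(3), applied to the line $\F_3\tau$. The same argument, with $\tau'$, works for $V(M_2,G,x_2)$.

Finally, by Lemma~\ref{lines}(3), the space $V(M_2,G,x_0)$ is the orthogonal sum of a reflective space and
$\bigoplus_aV(N_a,C_a,x_0)$. The spaces $U_j$ use the four summands $V(N_a,C,x_0)$, where $C\subseteq C_a$ is
$$
\eta_3+L,\qquad\eta_1+L,\qquad\eta_2+\F_3\kappa\qquad\text{and}\qquad\eta_2+\theta+\F_3\kappa'.
$$
These sets are disjoint (the last two lie in different cosets of $L$). What is left of each $V(N_a,C_a,x_0)$ is reflective by
Lemma~\ref{lines}(1).
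\end{proof}

\begin{proposition}\label{81} The space $H_2\ot H^0_{81}$ is reflective.
\end{proposition}

\begin{proof} Regarding $G$ as a vector space of dimension $2$ over $\F_9$, we obtain planes $L_j$, for $j\in\Z_{10}$, whose non-zero
elements form a partition of $G\setminus\{0\}$. For $j\ne l$ we have $L_j+L_l=G$, and so $L_j^{\perp}\cap L_l^{\perp}=0$.

Choose a basis $\kappa_j,\tau_j$ of each $L_j$. The plane $L_{j+1}^{\perp}$ contains non-zero vectors $x_{j,1}$ and $x_{j,2}$ with
$\kappa_j\cdot x_{j,1}=0$ and $(\kappa_j+\tau_j)\cdot x_{j,2}=0$. These vectors are not in $L_j^{\perp}$, and in particular
$x_{j,1}\ne\pm x_{j,2}$. Since $L_j^{\perp}$ contains four pairs of opposite non-zero vectors, we can choose a non-zero
$x_{j,0}\in L_j^{\perp}$ different from $\pm x_{j-1,1}$ and $\pm x_{j-1,2}$. In this way we obtain $30$ different pairs
$\pm x_{j,l}$.

Proposition~\ref{one plane}, applied to the ten planes, takes care of all the summands $V(M_2,\xi,0)$ in~\eqref{fibres} and of the
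summands $V(M_2,G,x_{j,l})$. Each of the other ten summands is reflective by Lemma~\ref{lines}(3).
\end{proof}

\begin{theorem}\label{twice odd} If $d=2\cdot81^a$, with $a\ge1$, then there is a maximal orthoplex packing in $G_{\C}(d,d/2)$.
\end{theorem}

\begin{proof} First we recall that $H_{81}$ is reflective, a basis being given by Wootters' phase point operators \cite{W}. In fact,
let $P$ be the symmetry defined by $Pe_u\coloneqq e_{-u}$. The symmetry $(D_{\xi}S_x)P(D_{\xi}S_x)^*$ is a multiple of
$D_{2\xi}S_{2x}P$, and so these $81^2$ symmetries are pairwise orthogonal. By Remark~\ref{closure}, the space $H_{81^a}$ is reflective
for all $a\ge0$. Since
$$
H^0_{81^a}=(H^0_{81}\ot H_{81^{a-1}})\oplus(I\ot H^0_{81^{a-1}}),
$$
it follows from Proposition~\ref{81}, by induction on $a$, that $H_2\ot H^0_{81^a}$ is reflective. Its orthogonal complement in
$H^0_d$ has the orthogonal basis $\sigma_1\ot I$, $\sigma_2\ot I$, $\sigma_3\ot I$. So $H^0_d$ is reflective, and we conclude by
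Proposition~\ref{reformulation}.
\end{proof}

\section{Optimal packings and low dimensional cases}

\begin{corollary}\label{optimal} Assume that one of the following conditions holds:
\begin{enumerate}

\item $\F=\C$, and $d$ is divisible by $4$ or has the form $2\cdot81^a$ with $a\ge1$,

\smallskip

\item $\F=\R$, and $d$ is divisible by $8$ or is the order of a Hadamard matrix, with $d\ge4$.

\end{enumerate}
Then, for each $N$ such that $\delta+1<N\le2\delta$, the largest possible value of the least chordal distance between $N$ points of
$G_{\F}(d,d/2)$ is $\sqrt{d}/2$.
\end{corollary}

\begin{proof} This value is the orthoplex bound for $r=d/2$. It is attained by any $N$ elements of the packings given by
Theorems~\ref{main}, \ref{twice odd}, \ref{real} and~\ref{real Hadamard}.
\end{proof}

\begin{example} The smallest case of Theorem~\ref{real Hadamard} that is not covered by \cite{SS} or \cite{KN} is a packing of $154$
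subspaces of dimension $6$ in $\R^{12}$. The smallest case of Theorem~\ref{twice odd} is a packing of $52486$ subspaces of dimension
$81$ in $\C^{162}$.
\end{example}

\begin{remark} When $n$ is an odd prime, any Dirichlet character $o$ modulo $n$ with $o(-1)=-1$ satisfies the conditions of
Corollary~\ref{odd function}, since its Gauss sum has modulus $\sqrt{n}$. Hence the packings in Theorem~\ref{main} are explicit when
$d/2-1$ is an odd prime. The proof of Theorem~\ref{twice odd} uses only $n=1$ and $n=5$, and so it does not depend on
Theorem~\ref{Clifford}.
\end{remark}

\begin{remark}\label{open} Our results do not decide the complex dimensions $d>2$ congruent to $2$ modulo $4$ that are not of the
form $2\cdot81^a$. The first of them is $d=6$, which is studied numerically in \cite{IBR}. Over $\R$, they do not decide the
dimensions $d>2$ congruent to $2$ modulo $4$, and they settle those congruent to $4$ modulo $8$ in general only under the Hadamard
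conjecture.
\end{remark}

\end{document}
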